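\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasiconformal mappings on sub-Riemannian manifolds]{Quasiconformal mappings on arbitrary smooth sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homeomorphism between smooth sub-Riemannian manifolds of dimension at least two is locally quasisymmetric exactly when its linear dilatation is locally bounded. Nothing is assumed about the singular sets, which may have positive measure, and it suffices to control the distortion along one sequence of scales at each point. The proof is an induction on the dimension that a ball has at its own scale, alternating between the map and its inverse. We deduce that such maps preserve null sets and almost every tangent cone. An example shows that the distortion must be controlled on the singular set too.
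\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth $n$-manifold, and let $X_1,\dots,X_m$ be $C^\infty$ vector fields on $M$ whose iterated brackets span every tangent space. They determine the Carnot--Carath\'eodory distance
\[
d(x,y)=\inf\Big\{\int_0^1|u(t)|\,dt:\ \gamma'=\sum_{j=1}^m u_jX_j(\gamma),\ \gamma(0)=x,\ \gamma(1)=y\Big\}.
\]
We call $M$ with this distance a \emph{sub-Riemannian manifold}. The fields need not be independent, and every bracket generating distribution with a smooth inner product can be described in this way \cite[Chapter 3]{ABB}. Let $n_k(x)$ be the dimension of the span at $x$ of the brackets of length at most $k$, with $n_0=0$. The \emph{homogeneous dimension} at $x$ is $Q(x)=\sum_{k\ge0}(n-n_k(x))$. A point is \emph{regular} if all the $n_k$ are constant near it, and \emph{singular} otherwise. The manifold is \emph{equiregular} if it has no singular points.

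A basic principle of quasiconformal analysis is that an infinitesimal bound on distortion implies a bound at definite scales, that is, quasisymmetry. In sub-Riemannian geometry the theory was developed by Pansu \cite{Pan}, Kor\'anyi and Reimann \cite{KR}, and Heinonen and Koskela \cite{HK95} for groups, and by Margulis and Mostow \cite{MM} for equiregular manifolds. Heinonen and Koskela \cite{HK98} established the principle for Ahlfors regular spaces with a Poincar\'e inequality, and this covers the equiregular case.

Near a singular point Ahlfors regularity fails. The Hausdorff measure may be locally infinite \cite{GJ}, and the dimension may change from one open set to another. Guo and Liimatainen \cite[Section 1]{GL} asked whether the equivalence of definitions has a version for non-equiregular manifolds. Guo \cite{Guo} asked whether the equivalence with local quasisymmetry survives when Ahlfors regularity is weakened to doubling, citing these manifolds as examples. For the Grushin planes, an affirmative answer was given by Gartland, Jung and Romney \cite{GJR}, following Ackermann \cite{Ack}, by means of a quasisymmetric map onto $\mathbb R^2$. In spaces that are not Ahlfors regular, Lahti and Zhou \cite{LZ} derived Sobolev regularity and one modulus inequality from the metric definition, under hypotheses on the dimensions and densities of the measures.

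We prove the principle for all sub-Riemannian manifolds of dimension at least two. Below, $H_f$ is the linear dilatation, $h_f$ is its variant with a lower limit, and $E_f$ is the eccentric distortion of Ntalampekos \cite{Nta}. They are defined in Section \ref{sec:def}.

\begin{thm}\label{thm:main}
Let $f:M\to N$ be a homeomorphism between sub-Riemannian manifolds of dimension $n\ge2$. Then each of the following conditions implies the others.
\begin{itemize}
\item[(a)] $f$ is locally quasisymmetric.
\item[(b)] $H_f$ is locally bounded.
\item[(c)] $h_f$ is locally bounded.
\item[(d)] $E_f$ is locally bounded.
\item[(e)] $H_{f^{-1}}$ is locally bounded.
\end{itemize}
If $E_f\le H$ near $x_0$, then $f$ is $\eta$-quasisymmetric in a neighborhood of $x_0$, where $\eta$ depends only on $H$ and on the germs of the two structures at $x_0$ and $f(x_0)$.
\end{thm}

We call such a map \emph{quasiconformal}. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d) and (a) $\Rightarrow$ (e) $\Rightarrow$ (d) follow from the definitions. The content of the theorem is (d) $\Rightarrow$ (a), which is proved in Section \ref{sec:qs}. The same argument gives global quasisymmetry for closed manifolds and for structures with dilations, such as the Martinet space (Corollary \ref{cor:global}). The restriction $n\ge2$ is needed, since the implication fails on the real line. We consider only homeomorphisms and metric definitions; branched maps and the analytic and modulus definitions, which also appear in \cite{GL,Guo}, are not treated here.

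The method of \cite{HK95,HK98} compares an upper bound for the modulus of an annulus in one space with a lower bound in the other. It requires one exponent for which both bounds hold, and in general we have no such exponent. Instead, we use that the volume of a ball is comparable to a polynomial in its radius \cite{NSW}. The degree of the dominant term acts as the dimension of the ball. It is an integer, and it can only decrease as the ball shrinks. The main step (Proposition \ref{prop:step}) shows that if $f^{-1}$ is controlled on the balls of $N$ of dimension less than $q$, then $f$ is controlled on the balls of $M$ of dimension at most $q$. Finitely many such steps reach all small balls. No stratification of the singular set is needed, and no relation between $Q(x)$ and $Q(f(x))$.

For smooth structures the singular set can have positive measure, so almost everywhere statements do not reduce to the equiregular case. Our second theorem extends two such statements from \cite{Pan,MM,HK98}. Null sets are taken with respect to smooth volumes.

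\begin{thm}\label{thm:ac}
Let $f:M\to N$ be quasiconformal, with $n\ge2$. Then $f$ and $f^{-1}$ preserve null sets. For almost every $x\in M$, the tangent cones of $M$ at $x$ and of $N$ at $f(x)$ are isomorphic Carnot groups.
\end{thm}

This is proved in Section \ref{sec:ac}. In Section \ref{sec:ex} we give a homeomorphism that is a local isometry on the regular set, which has full measure, but is not quasiconformal.

\section{Distortion and volume growth}\label{sec:def}

We first recall the notions of distortion in Theorem \ref{thm:main}. Let $f:\Omega\to\Omega'$ be a homeomorphism between open subsets of $M$ and $N$. Balls $B(x,r)$ are open, and $\lambda B(x,r)=B(x,\lambda r)$.

\begin{defi}
The \emph{linear dilatation} of $f$ at $x$ is
\[
H_f(x)=\limsup_{r\to0}\frac{\sup\{d(f(x),f(y)):y\in\Omega,\ d(x,y)\le r\}}{\inf\{d(f(x),f(y)):y\in\Omega,\ d(x,y)\ge r\}}.
\]
The lower limit of the same quotient is denoted by $h_f(x)$.
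\end{defi}

\begin{defi}
An open set $D\subset\Omega$ is \emph{$H$-round} if there are balls such that
\[
B(z,r)\subset D\subset B(z,Hr),\qquad B(w,s)\subset f(D)\subset B(w,Hs).
\]
We call $B(z,r)$ and $B(w,s)$ its \emph{inner balls}. The \emph{eccentric distortion} $E_f(x)$ is the infimum of the numbers $H\ge1$ such that $x$ lies in $H$-round sets of arbitrarily small diameter.
\end{defi}

Taking $D=B(x,r)$ gives $E_f\le h_f\le H_f$. Also, $E_{f^{-1}}(f(x))=E_f(x)$.

\begin{defi}
Let $\eta$ be a homeomorphism of $[0,\infty)$. The map $f$ is \emph{$\eta$-quasisymmetric} on a set $W$ if, for $x,a,b\in W$ and $t\ge0$,
\[
d(x,a)\le t\,d(x,b)\quad\Longrightarrow\quad d(f(x),f(a))\le\eta(t)\,d(f(x),f(b)).
\]
It is \emph{locally quasisymmetric} if every point has a neighborhood on which this holds for some $\eta$.
\end{defi}

On the interior of $W$ we then have $H_f\le\eta(1)$. We use freely the elementary properties of quasisymmetric maps in \cite[Chapter 10]{Hei}, including the quasisymmetry of the inverse.

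We turn to the geometry of the manifolds. A structure on $\mathbb R^n$ is \emph{homogeneous} if there are dilations $\delta_\lambda(x)=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)$, with positive integer weights, such that $X_j(v\circ\delta_\lambda)=\lambda(X_jv)\circ\delta_\lambda$ for all smooth $v$. We call a sub-Riemannian manifold of dimension $n\ge2$ \emph{standard} if it is a closed manifold or a homogeneous structure on $\mathbb R^n$. Standard manifolds are proper geodesic spaces.

Local questions reduce to standard manifolds. Indeed, identify a chart at $x_0$ with an open subset of $S^n$. Take a cutoff function $\chi$ supported in the chart and equal to $1$ near $x_0$, and take fields $Z_k$ spanning $TS^n$. The fields $\chi X_j$ and $(1-\chi)Z_k$ are bracket generating on $S^n$, and their distance agrees with $d$ near $x_0$.

Let $M$ be standard and let $\mu$ be a smooth volume, equal to Lebesgue measure in the homogeneous case. Fix $\ell$ so that the brackets of length at most $\ell$ span everywhere. Let $a_q(x)$ be the sum of the volumes $|\det(Y_1(x),\dots,Y_n(x))|$ over all $n$-tuples of such brackets of total length $q$. The functions $a_q$ are continuous, they vanish unless $2\le q\le Q_0:=n\ell$, and $Q(x)$ is the least $q$ with $a_q(x)>0$.

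Write $v_B$ for the mean of $v$ over $B$. Recall that a Borel function $g\ge0$ is an \emph{upper gradient} of $v$ if $|v(a)-v(b)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $a,b$. We need the following two known results.

\begin{thm}[Nagel--Stein--Wainger, Jerison]\label{thm:known}
Let $M$ be standard. There are $C_0\ge1$ and $0<R_M\le\frac12\diam M$, with $R_M=\infty$ in the homogeneous case, such that every ball $B=B(x,r)$ with $r<R_M$ satisfies
\begin{equation}\label{eq:V}
C_0^{-1}\sum_{q=2}^{Q_0}a_q(x)r^q\le\mu(B)\le C_0\sum_{q=2}^{Q_0}a_q(x)r^q
\end{equation}
and
\begin{equation}\label{eq:P}
|v-v_B|_B\le C_0\,r\,g_{2B}
\end{equation}
whenever $v$ is locally Lipschitz on $2B$ with upper gradient $g$ there.
\end{thm}

For small balls centered in a compact set, \eqref{eq:V} is proved in \cite{NSW} and \eqref{eq:P} in \cite{Jer}; see \cite[Section 11]{HaK} for the formulation with upper gradients. In the homogeneous case both inequalities are invariant under $\delta_\lambda$, so they extend to all balls; compare \cite[Theorem B]{BBB}. By \eqref{eq:V}, the measure is doubling at scales below $R_M$.

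We refer to $C_0$ and $Q_0$ as the \emph{data}. For two standard manifolds we use common data. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on the data and on the parameters of the statement being proved. If $R_M<\infty$, the radii in all statements are assumed to be at most $cR_M$, so that \eqref{eq:V} and \eqref{eq:P} are used only within their range.

For $2\le q\le Q_0+1$, define the \emph{transition radius}
\[
\rho_q(x)=\sup\Big\{r\ge0:\ \sum_{j\ge q}a_j(x)r^j\le\sum_{j<q}a_j(x)r^j\Big\}\in[0,\infty].
\]
Thus $\rho_2=0$ and $\rho_{Q_0+1}=\infty$. The next lemma says that $M$ has dimension at least $q$ above the scale $\rho_q$, and at most $q$ below the scale $\rho_{q+1}$.

\begin{lemm}\label{lem:vol}
There is $\theta\in(0,1)$, depending only on the data, such that the following hold for $2\le q\le Q_0$.
\begin{itemize}
\item[(i)] If $0<t\le s$ and $t\ge\rho_q(x)$, then $\mu(B(x,t))\le C(t/s)^q\mu(B(x,s))$.
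\item[(ii)] If $0<t\le s\le\theta\rho_{q+1}(x)$ and $z\in B(x,s)$, then $\mu(B(z,t))\ge c(t/s)^q\mu(B(x,s))$.
\end{itemize}
\end{lemm}

\begin{proof}
At a radius $t\ge\rho_q(x)$, the terms of degree at least $q$ make up at least half of the sum in \eqref{eq:V}. Each is multiplied by at least $(s/t)^q$ when $t$ is replaced by $s$. This proves (i). Considering instead the terms of degree at most $q$, we obtain
\begin{equation}\label{eq:center}
\mu(B(x,t))\ge c(t/s)^q\mu(B(x,s))\qquad\text{for }0<t\le s\le\rho_{q+1}(x).
\end{equation}

Under the hypotheses of (ii), we claim that $\rho_{q+1}(z)\ge s$. Otherwise $q<Q_0$, and (i) at $z$ with exponent $q+1$, together with doubling, gives
\[
\mu(B(x,s))\le C\theta^{q+1}\mu(B(x,s/\theta)).
\]
But \eqref{eq:center} gives $\mu(B(x,s))\ge c\theta^q\mu(B(x,s/\theta))$. These constants do not depend on $\theta$, so we have a contradiction if $\theta$ is small. Now (ii) follows from \eqref{eq:center} at $z$ and doubling.
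\end{proof}

\section{Quasisymmetry}\label{sec:qs}

In this section we prove (d) $\Rightarrow$ (a). All manifolds are standard until the proof of Theorem \ref{thm:main}. We first need a supply of curves in annuli. Given a point $y$ and $R>0$, set
\[
\mathcal A(y,R)=\{w:R/8\le d(y,w)\le R\},\qquad R_k=2^{3-k}R\quad(k\ge0),
\]
and, for a bounded Borel function $g\ge0$,
\[
Ig(w)=\sum_{k\ge0}R_k\,g_{B(w,R_k)}.
\]
The following lemma combines the telescoping argument of \cite{HK98} with the annular connectivity that follows from a Poincar\'e inequality, as in Korte \cite{Kor}.

\begin{lemm}\label{lem:curves}
There is $\sigma\in(0,10^{-3})$, depending only on the data, with the following property. Any $a,b\in\mathcal A(y,R)$ can be joined by a rectifiable curve in $B(y,10R)\setminus B(y,\sigma R)$. For every bounded Borel function $g\ge0$, the infimum of $\int_\gamma g\,ds$ over such curves is at most $C(Ig(a)+Ig(b))$.
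\end{lemm}

\begin{proof}
Let $v(w)$ be the infimum of $\int_\gamma g\,ds$ over the rectifiable curves from $a$ to $w$ in $B(y,10R)$. On this ball, $v$ is locally Lipschitz with upper gradient $g$. Applying \eqref{eq:P} to the dyadic balls about $a$ and $b$ gives
\[
|v(a)-v_{B(a,4R)}|\le C\,Ig(a),\qquad |v(b)-v_{B(b,2R)}|\le C\,Ig(b).
\]
Since $B(b,2R)\subset B(a,4R)$, the two means differ by at most $C\,Ig(a)$. Hence
\begin{equation}\label{eq:tele}
v(b)\le C_1(Ig(a)+Ig(b)).
\end{equation}

Let $g_0=(\sigma R)^{-1}\chi_{B(y,2\sigma R)}$. For $w\in\mathcal A(y,R)$, only the terms with $R_k>R/16$ contribute to $Ig_0(w)$. Lemma \ref{lem:vol}(i) with $q=2$ therefore gives
\[
Ig_0(w)\le\frac C\sigma\,\frac{\mu(B(y,2\sigma R))}{\mu(B(y,R))}\le C\sigma .
\]
Fix $\sigma$ so that this is at most $1/(8C_1)$. Given $\lambda>Ig(a)+Ig(b)$, apply \eqref{eq:tele} to the function $g_0+g/(4C_1\lambda)$. We obtain a curve $\gamma$ from $a$ to $b$ in $B(y,10R)$ on which this function has integral less than $1$. Such a curve misses $B(y,\sigma R)$ and satisfies $\int_\gamma g\,ds\le4C_1\lambda$.
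\end{proof}

Next is a lower bound for a discrete $q$-modulus. It adapts the Loewner estimate of \cite[Section 5]{HK98}. In place of Ahlfors regularity, we assume that no ball in the family is much smaller than the transition radius.

\begin{prop}\label{prop:loewner}
Let $2\le q\le Q_0$ and $A\ge1$. Let $B_i=B(z_i,r_i)$ be finitely many disjoint balls with $r_i\le R$, and suppose that each $AB_i$ contains a point $y_i$ with
\begin{equation}\label{eq:large}
\min\{\rho_q(y_i),R\}\le Ar_i.
\end{equation}
Let $E,F\subset\mathcal A(y,R)$ be continua of diameter at least $R/8$. Suppose that the numbers $t_i\ge0$ satisfy
\[
\sum_{AB_i\cap\gamma\ne\emptyset}t_i\ge1
\]
for every curve $\gamma$ joining $E$ to $F$ in $B(y,10R)\setminus B(y,\sigma R)$. Then $\sum_it_i^q\ge c$, where $c>0$ depends only on $A$ and the data.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{eq:decay}
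\mu(B_i)\le C(r_i/s)^q\mu(B(z_i,s))\qquad\text{for }r_i\le s\le8R.
\end{equation}
This is trivial if $s\le8Ar_i$. Otherwise $Ar_i<R$, so \eqref{eq:large} gives $\rho_q(y_i)\le Ar_i$. Then \eqref{eq:decay} follows from Lemma \ref{lem:vol}(i) at $y_i$ and doubling.

Put
\[
g=\sum_i\frac{t_i}{r_i}\chi_{2AB_i},\qquad
S_k(w)=\sum_{\substack{r_i\le R_k\\ d(z_i,w)<3AR_k}}t_i^q,\qquad
T(w)=\sum_{k\ge0}S_k(w)^{1/q}.
\]
For each $k$, disjointness and doubling bound the number of indices with $R_{k+1}<r_i\le R_k$ and $w\in3AB_i$. Each of them has $t_i\le S_k(w)^{1/q}$. Thus
\begin{equation}\label{eq:near}
\sum_{w\in3AB_i}t_i\le C\,T(w).
\end{equation}

We claim that also $Ig(w)\le C\,T(w)$. Consider the indices for which $2AB_i$ meets $B(w,R_k)$. Those with $r_i\le R_k$ occur in $S_k(w)$. For them let $m_i=\mu(B_i)/\mu(B(w,R_k))$. Then $\sum m_i\le C$, and $R_k/r_i\le Cm_i^{-1/q}$ by \eqref{eq:decay}. By H\"older's inequality, their contribution to $R_k\,g_{B(w,R_k)}$ is at most
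\[
C\sum t_i\frac{R_k}{r_i}m_i\le C\sum t_im_i^{1-1/q}\le C\,S_k(w)^{1/q}.
\]
An index with $r_i>R_k$ has $w\in3AB_i$ and contributes at most $t_iR_k/r_i$. Summed over all $k$ with $R_k<r_i$, this is at most $2t_i$. The claim now follows from \eqref{eq:near}.

Let $a\in E$ and $b\in F$. If a curve from $a$ meets $AB_i$, then either $a\in2AB_i$ or the curve has length at least $r_i$ inside $2AB_i$. Every curve from $a$ to $b$ as in Lemma \ref{lem:curves} therefore satisfies
\[
1\le\int_\gamma g\,ds+\sum_{a\in2AB_i}t_i.
\]
That lemma yields $1\le C(T(a)+T(b))$. Hence $T\ge c$ on all of $E$ or on all of $F$, say on $E$.

Since $\sum_k2^{-k/q}$ converges, each $w\in E$ has an index $k(w)$ with $S_{k(w)}(w)\ge cR_{k(w)}/R$. Among the balls $B(w,3AR_{k(w)})$, choose a disjoint family, with centers $w_j$, whose fivefold enlargements cover $E$. Each $z_i$ lies in at most one ball of this family. As $E$ is connected,
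\[
\sum_it_i^q\ge\sum_jS_{k(w_j)}(w_j)\ge\frac cR\sum_jR_{k(w_j)}\ge\frac{c\,\diam E}{30AR}.
\]
This proves the proposition.
\end{proof}

We also need covers that behave well in both manifolds. The next lemma is the finite case of the egg-yolk covering lemma \cite{Nta}; an earlier lemma of this kind is due to Balogh, Koskela and Rogovin \cite{BKR}. We include the proof in order to record property (iii).

\begin{lemm}\label{lem:cover}
Let $D_i$ be finitely many $H$-round sets, with inner balls $B(z_i,r_i)$ and $B(w_i,s_i)$. There are a set of indices $J$ and sets $D_j^*\supset D_j$, $j\in J$, with $\bigcup_jD_j^*=\bigcup_iD_i$, such that:
\begin{itemize}
\item[(i)] $D_j^*$ is $125H^4$-round, with the same inner balls as $D_j$;
\item[(ii)] the balls $B(z_j,r_j/4)$, $j\in J$, are disjoint, and so are the balls $B(w_j,s_j/4)$;
\item[(iii)] $D_j^*$ is a union of sets $D_k$, for each of which some $D_i$ meets both $D_k$ and $D_j$.
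\end{itemize}
\end{lemm}

\begin{proof}
Discard sets one at a time until none is contained in another. Go through the rest in order of decreasing $s_i$, and select $i$ if $B(z_i,r_i/4)$ misses all the corresponding balls selected before.

Assign each remaining unselected $k$ to a selected $i$ such that $s_k\le s_i$ and $B(z_k,r_k/4)$ meets $B(z_i,r_i/4)$. Then $D_k$ meets $D_i$. Moreover $r_k\le2Hr_i$, since otherwise
\[
D_i\subset B(z_i,Hr_i)\subset B(z_k,r_k)\subset D_k.
\]
It follows that $D_k\subset B(z_i,5H^2r_i)$ and $f(D_k)\subset B(w_i,3Hs_i)$. The union of $D_i$ and the sets assigned to it is therefore $5H^2$-round, with the same inner balls.

Apply the same procedure to these unions, with the two manifolds interchanged. This gives (i) and (ii). If $i$ is assigned to $j$ in the second pass, then $B(w_i,s_i/4)$ meets $B(w_j,s_j/4)$, so the original sets $D_i$ and $D_j$ meet. This gives (iii).
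\end{proof}

We come to the induction. Let $f:\Omega\to\Omega'$ be a homeomorphism between open subsets of $M$ and $N$, and let $x_0\in\Omega$. For $1\le q\le Q_0$, say that $f$ has \emph{property $P_q$} at $x_0$, with constant $K\ge2$, if there is a neighborhood $V$ of $x_0$ such that, for $x,a,b\in V$,
\begin{equation}\label{eq:Pq}
K\,d(x,a)\le d(x,b)\le\theta\rho_{q+1}(x)\quad\Longrightarrow\quad d(f(x),f(a))\le\tfrac12d(f(x),f(b)).
\end{equation}
Property $P_1$ always holds, because $\rho_2=0$. In property $P_{Q_0}$ the upper bound on $d(x,b)$ is absent.

\begin{prop}\label{prop:step}
Let $2\le q\le Q_0$, and suppose that $E_f<H$ on $\Omega$. If $f^{-1}$ has property $P_{q-1}$ at $f(x_0)$ with constant $K'$, then $f$ has property $P_q$ at $x_0$ with a constant $K$ depending only on $H$, $K'$ and the data.

If $M$ and $N$ are homogeneous, $\Omega=M$, $\Omega'=N$, and the hypothesis holds with neighborhood $N$, then the conclusion holds with $V=M$.
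\end{prop}

\begin{proof}
The constants $c$ and $C$ in this proof do not depend on $K$. Let $K>1/\sigma$, and suppose that $x,a,b$ violate \eqref{eq:Pq}. Then $b\ne x$. Put
\[
r=d(x,b),\qquad y=f(x),\qquad R=2d(y,f(b)),
\]
so that $d(y,f(a))>R/4$. We shall bound $K$.

Fix a small $r_0>0$ with $\overline B(x_0,2r_0)\subset\Omega$. By continuity we can choose $V$ so that, for all $x,b\in V$, the radii $r$ and $R$ are small enough for the preceding results, the ball $\overline B(y,11R)$ lies in the neighborhood where $P_{q-1}$ holds for $f^{-1}$, and
\begin{equation}\label{eq:small}
f^{-1}(\overline B(y,11R))\subset B(x,r_0/3),\qquad \overline B(x,r_0)\subset\Omega.
\end{equation}
In the global homogeneous case no restriction on $x,a,b$ is needed: we obtain \eqref{eq:small} by taking $r_0$ large. No estimate below depends on $r_0$.

\smallskip
\emph{Step 1: two continua.} Let $\alpha$ be a geodesic from $x$ to $a$. Its image contains a subarc $E\subset\mathcal A(y,R)$ running from distance $R/8$ to distance $R/4$ from $y$.

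Starting at $b$, use Lemma \ref{lem:curves} to join successive points at distances $r,2r,4r,\dots$ from $x$, and stop on first reaching distance $r_0$. This gives a curve $\beta$ in $\Omega\setminus B(x,\sigma r)$. By \eqref{eq:small}, its image leaves $B(y,R)$. Let $F$ be the part of this image from $f(b)$ to the first point at distance $R/4$ from $f(b)$. Then $F\subset\mathcal A(y,R)$, and both $E$ and $F$ have diameter at least $R/8$.

With $L=\log(\sigma K)$, define a continuous function on $M$ by
\[
u(p)=\min\Big\{1,\ \frac1L\log^+\frac{K\,d(x,p)}r\Big\}.
\]
Then $u\circ f^{-1}$ equals $0$ on $E$ and $1$ on $F$.

\smallskip
\emph{Step 2: a cover that stops at the transition radius.} Let $Z=\overline B(y,10R)\setminus B(y,\sigma R)$. For each $y'\in Z$ we choose a round set $D$ containing $x'=f^{-1}(y')$ such that
\begin{equation}\label{eq:seven}
\sup_{p\in D}d(x,p)\le7\inf_{p\in D}d(x,p).
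\end{equation}
If $\rho_q(y')=0$, take an $H$-round set containing $x'$, so small that \eqref{eq:seven} holds and $\diam f(D)\le R$.

If $\rho_q(y')>0$, put
\[
s=\min\{\theta\rho_q(y'),\sigma R\},\qquad l=\min\{d(x',f^{-1}(w)):d(y',w)=s\},
\]
and take $D=B(x',3l/4)$. By \eqref{eq:small}, the ball $B(x',l)$ lies in $\Omega$. Its image is connected, contains $y'$, and contains no point at distance $s$ from $y'$. Hence
\[
f(B(x',l))\subset B(y',s).
\]
Since $s\le d(y,y')$, this implies $d(x,x')\ge l$, and \eqref{eq:seven} follows. Now apply property $P_{q-1}$ for $f^{-1}$ with center $y'$ and with a point $w$ realizing the minimum $l$. We get
\[
f^{-1}(B(y',s/K'))\subset\overline B(x',l/2)\subset D.
\]
Thus $D$ is $K'$-round, with inner balls $D$ and $B(y',s/K')$.

Choose finitely many of these sets $D_i$, belonging to points $y_i\in Z$, whose images cover $Z$. Denote their inner balls by $B(z_i,r_i)$ and $B(w_i,s_i)$. In both cases
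\begin{equation}\label{eq:sizes}
r_i\le d(x,z_i),\qquad s_i\le R,\qquad \min\{\rho_q(y_i),R\}\le\frac{K'}{\theta\sigma}s_i.
\end{equation}
Lemma \ref{lem:cover} gives $H^*$-round sets $D_j^*$, $j\in J$, where $H^*=125\max\{H,K'\}^4$. Let $t_j$ be the oscillation of $u$ on $D_j^*$.

\smallskip
\emph{Step 3: the lower bound, in $N$.} Let $\gamma$ join $E$ to $F$ in $Z$. The sets $u(D_j^*)$ for which $f(D_j^*)$ meets $\gamma$ cover $[0,1]$, so the corresponding $t_j$ have sum at least $1$. By \eqref{eq:sizes}, Proposition \ref{prop:loewner} applies to the disjoint balls $B(w_j,s_j/4)$ with $A=4H^*/(\theta\sigma)$. Therefore
\begin{equation}\label{eq:lower}
\sum_{j\in J}t_j^q\ge c.
\end{equation}

\smallskip
\emph{Step 4: the upper bound, in $M$.} Write $d_j=d(x,z_j)$. By \eqref{eq:seven} and Lemma \ref{lem:cover}(iii), every $p\in D_j^*$ satisfies $7^{-3}d_j\le d(x,p)\le7^3d_j$. Consequently $t_j\le Cr_j/(Ld_j)$, and $t_j=0$ unless
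\[
7^{-3}r/K\le d_j\le7^3\sigma r<r.
\]
Divide the indices in this range into at most $C(1+L)$ groups of the form $\{j:s/2\le d_j<s\}$, where $s=2^{-k}r$ and $k\ge0$. Since $s\le r\le\theta\rho_{q+1}(x)$, Lemma \ref{lem:vol}(ii) applies. The balls $B(z_j,r_j/4)$ of one group are disjoint and lie in $B(x,2s)$, so the sum over that group satisfies
\[
\sum_j\Big(\frac{r_j}{d_j}\Big)^q\le C\sum_j\frac{\mu(B(z_j,r_j/4))}{\mu(B(x,s))}\le C.
\]
Hence $\sum_{j\in J}t_j^q\le C(1+L)L^{-q}$. As $q\ge2$, comparison with \eqref{eq:lower} bounds $L$, and thus $K$. Every larger $K$ satisfies \eqref{eq:Pq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E_f\le H$ near $x_0$. By the reduction in Section \ref{sec:def}, we may regard $f$ near $x_0$ as a map between open subsets of closed manifolds. Both $E_f$ and $E_{f^{-1}}$ are less than $H+1$, and both maps have property $P_1$. Apply Proposition \ref{prop:step} to both maps, successively for $q=2,\dots,Q_0$. We find that both have property $P_{Q_0}$, with a constant $K$ depending only on $H$ and the data.

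Let $V$ and $V'$ be the corresponding neighborhoods of $x_0$ and $f(x_0)$. Choose a neighborhood $W$ of $x_0$ such that geodesics between points of $W$ lie in $V$, and geodesics between points of $f(W)$ lie in $V'$. For $x,a,b\in W$ with $a,b\ne x$, put
\[
t=\frac{d(x,a)}{d(x,b)},\qquad t'=\frac{d(f(x),f(a))}{d(f(x),f(b))}.
\]
Iterating \eqref{eq:Pq} along a geodesic from $x$ to $b$ shows that $t\le K^{-k}$ implies $t'\le2^{-k}$, for every integer $k\ge1$. The same statement for $f^{-1}$, with $a$ and $b$ interchanged, shows that $t<2^k$ implies $t'<K^k$. These two bounds give $t'\le\eta(t)$, where
\[
\eta(t)=2K\max\{t^\kappa,t^{1/\kappa}\},\qquad \kappa=\frac{\log2}{\log K}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:global}
Let $f:M\to N$ be a homeomorphism with $E_f\le H$, where $n\ge2$.
\begin{itemize}
\item[(1)] If $M$ and $N$ are closed, then $f$ is quasisymmetric on $M$.
\item[(2)] If $M$ and $N$ are homogeneous structures on $\mathbb R^n$, then $f$ is $\eta$-quasisymmetric on $M$, with $\eta$ depending only on $H$ and the data.
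\end{itemize}
\end{cor}

\begin{proof}
A locally quasisymmetric embedding of a compact space is quasisymmetric \cite[Theorem 2.23]{TV}, which gives (1). For (2), the last assertion of Proposition \ref{prop:step} allows us to take $V=W=M$ and $V'=N$ in the preceding proof.
\end{proof}

\section{Absolute continuity}\label{sec:ac}

We now prove Theorem \ref{thm:ac}. By Theorem \ref{thm:main} and localization, it suffices to consider an $\eta$-quasisymmetric homeomorphism $f:\Omega\to\Omega'$ between open subsets of closed manifolds $M$ and $N$. Denote their volumes by $\mu$ and $\nu$. As in \cite[Section 7]{HK98}, we apply the Poincar\'e inequality to a discrete derivative of $f$.

\begin{lemm}\label{lem:L1}
Let $B=B(x,R)$, with $3B\subset\Omega$. Suppose that finitely many balls $B_i$, with radii $r_i\le R/20$, each meet $2B$ and together cover it. Then
\[
\sum_i\diam f(B_i)\,\frac{\mu(B_i)}{r_i}\ge c\,\diam f(B)\,\frac{\mu(B)}R,
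\]
where $c>0$ depends only on $\eta$ and the data.
\end{lemm}

\begin{proof}
Let $g=\sum_ir_i^{-1}\diam f(B_i)\,\chi_{2B_i}$. Let $v(z)$ be the infimum of $\int_\gamma g\,ds$ over the rectifiable curves in $2B$ from $\frac14B$ to $z$. Then $v=0$ on $\frac14B$.

Suppose that $\gamma$ runs from $z'\in\frac14B$ to $z\in B\setminus\frac12B$. It has diameter at least $R/4$, so it is not contained in any $2B_i$. Thus
\[
\int_\gamma g\,ds\ge\sum_{B_i\cap\gamma\ne\emptyset}\diam f(B_i)\ge d(f(z'),f(z))\ge\frac{\diam f(B)}{2\eta(5)}.
\]
The set $B\setminus\frac12B$ contains a ball of radius $R/4$. Hence $|v-v_B|_B\ge c\diam f(B)$, and the lemma follows from \eqref{eq:P} and doubling.
\end{proof}

\begin{prop}\label{prop:ac}
Let $E\subset\Omega$ be compact with $\mu(E)>0$. Suppose that the homogeneous dimension equals $q$ on $E$ and $p$ on $f(E)$. Then $p=q$ and $\nu(f(E))>0$.
\end{prop}

\begin{proof}
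Here constants may also depend on $E$ and $f$, but not on the parameters $\delta,R,\tau$ chosen below. By \eqref{eq:V} and compactness, for small $r$ we have
\begin{equation}\label{eq:reg}
\mu(B(e,r))\simeq r^q,\qquad\nu(B(f(e),r))\simeq r^p\qquad(e\in E).
\end{equation}
Let $x\in E$ be a density point of $E$. Given a small $\delta>0$, choose $R$ so small that $B=B(x,R)$ satisfies $\mu(3B\setminus E)\le\delta R^q$ and that all the balls below lie in $\Omega$ or $\Omega'$. Let $0<\tau<\delta R$. Choose finitely many disjoint balls
\[
B_i=B(z_i,r_i),\qquad z_i\in2B,\qquad r_i=\tfrac1{10}\max\{\tau,\dist(z_i,E)\},
\]
such that the balls $5B_i$ cover $2B$. Each $B_i$ lies in $3B$, and each $11B_i$ meets $E$.

Let $B_i'=B(f(z_i),s_i)$ and $B'=B(f(x),R')$ be the largest balls with these centers inside $f(B_i)$ and $f(B)$. By quasisymmetry there is $A$ with
\[
f(11B_i)\subset AB_i',\qquad f(3B)\subset AB',
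\]
and moreover $\diam f^{-1}(AB_i')\le Cr_i$ and $\diam f^{-1}(\frac12B')\ge cR$. By \eqref{eq:reg} and doubling, $\mu(B_i)\simeq r_i^q$ and $\nu(B_i')\simeq s_i^p$. Put $\alpha_i=r_i/R$ and $\beta_i=s_i/R'$. Disjointness gives
\begin{equation}\label{eq:up}
\sum_i\alpha_i^q\le C,\qquad\sum_i\beta_i^p\le C.
\end{equation}

Let $G$ be the set of indices with $\dist(z_i,E)>\tau$. Their balls $B_i$ lie in $3B\setminus E$, so
\begin{equation}\label{eq:gaps}
\sum_{i\in G}\alpha_i^q\le C\delta.
\end{equation}
The other indices have $\alpha_i<\delta$. Thus $\max_i\alpha_i\to0$ as $\delta\to0$, and by quasisymmetry $\max_i\beta_i\to0$ too, uniformly in $\tau$.

For small $\delta$ we may therefore apply Lemma \ref{lem:L1} twice: to $f$, the ball $B$ and the balls $5B_i$; and to $f^{-1}$, the ball $\frac12B'$ and those balls $AB_i'$ that meet $B'$. This gives
\begin{equation}\label{eq:down}
\sum_i\beta_i\alpha_i^{q-1}\ge c,\qquad\sum_i\alpha_i\beta_i^{p-1}\ge c.
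\end{equation}
By H\"older's inequality and \eqref{eq:up}, we have $\sum\beta_i^q\ge c$ and $\sum\alpha_i^p\ge c$. If $q>p$, the first of these sums is at most $C\max\beta_i^{q-p}$. If $p>q$, the second is at most $C\max\alpha_i^{p-q}$. Letting $\delta\to0$ shows that $p=q$.

Now \eqref{eq:up} and \eqref{eq:gaps} give $\sum_{i\in G}\beta_i\alpha_i^{q-1}\le C\delta^{1-1/q}$. Fix $\delta$ so that this is less than half the lower bound in \eqref{eq:down}, and fix $R$ accordingly. H\"older's inequality then gives $\sum_{i\notin G}\beta_i^q\ge c$. The disjoint balls $B_i'$ with $i\notin G$ lie in the image of the $2\tau$-neighborhood of $E$. This image therefore has measure at least $c(R')^q$. Letting $\tau\to0$, we get $\nu(f(E))\ge c(R')^q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Every Borel subset of $\Omega$ of positive measure contains a compact set as in Proposition \ref{prop:ac}, so its image has positive measure. The same holds for $f^{-1}$. This proves the first assertion.

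Almost every $x$ is a density point of the set $\{Q=Q(x)\}$. We check that the tangent cone at such a point is a Carnot group. In privileged coordinates at $x$, with dilations $\delta_\varepsilon$, the fields $\varepsilon(\delta_{1/\varepsilon})_*X_j$ converge smoothly on compact sets to a homogeneous structure on $\mathbb R^n$. This structure is the tangent cone, and its ranks at the origin are $n_k(x)$; see \cite{Bel}.

Every determinant of brackets of total length less than $Q(x)$ vanishes on $\{Q=Q(x)\}$. By density, the corresponding determinant of the limit fields vanishes identically. The limit structure therefore has homogeneous dimension at least $Q(x)$ everywhere. On the other hand, lower semicontinuity and the dilations show that its ranks are everywhere at least $n_k(x)$. By the formula for $Q$, they equal $n_k(x)$ everywhere. So the limit structure is equiregular. It is its own tangent cone at the origin, and the tangent cone at a regular point is a Carnot group \cite{Bel}.

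By the first assertion, for almost every $x$ the tangent cones at $x$ and $f(x)$ are both Carnot groups. Rescale $M$ by $1/r$ and $N$ by $1/\diam f(B(x,r))$, and let $r\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of the rescaled maps converges to a quasisymmetric homeomorphism between these groups. Quasisymmetrically equivalent Carnot groups are isomorphic by Pansu's theorem \cite{Pan}.
\end{proof}

\section{A non-removable singular set}\label{sec:ex}

On a Grushin plane it is enough to bound $H_f$ away from the singular line and its preimage \cite[Theorem 1.1]{GJR}. Our last result shows that Theorem \ref{thm:main} has no such strengthening for general smooth structures.

\begin{thm}
There are sub-Riemannian structures $M$ and $N$ on $\mathbb R^3$ and a homeomorphism $f:M\to N$ with the following properties. The regular set of $M$ has full measure, $f$ maps it locally isometrically onto the regular set of $N$, and $f$ is not quasiconformal.
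\end{thm}

\begin{proof}
Let $\mathcal C\subset[0,1]$ be the middle thirds Cantor set. Let $\psi$ be the Cantor function, extended by constants to $\mathbb R$, and put $h(z)=z+\psi(z)$. Then $h$ is a homeomorphism of $\mathbb R$, it is a translation on each component $I_j$ of $\mathbb R\setminus\mathcal C$, and $h(\mathcal C)$ has length $1$.

Choose smooth functions $\varphi_j\ge0$ on $\mathbb R$, positive exactly on $I_j$, with $\|\varphi_j\|_{C^j}\le2^{-j}$. The sum $\varphi=\sum_j\varphi_j$ is smooth. So is $\widetilde\varphi=\varphi\circ h^{-1}$, since it is a sum of translates of the same functions. Define $M$ by the fields
\[
\partial_x,\qquad\partial_y+x\,\partial_z,\qquad\varphi(z)\,\partial_z,
\]
and define $N$ in the same way with $\widetilde\varphi$ in place of $\varphi$. The first two fields are already bracket generating. The singular sets are $\mathbb R^2\times\mathcal C$ and $\mathbb R^2\times h(\mathcal C)$, and both structures are Riemannian elsewhere.

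Let $f(x,y,z)=(x,y,h(z))$. On each slab $\mathbb R^2\times I_j$, this map is a translation that carries the fields of $M$ to those of $N$. Hence it is a local isometry there. However, it sends the null set $\mathbb R^2\times\mathcal C$ onto a set of positive measure. By Theorem \ref{thm:ac}, it is not quasiconformal.
\end{proof}

\end{document}
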